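\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{mathrsfs}
\usepackage[a4paper,left=30mm,right=30mm,top=30mm,bottom=40mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ms}{\mathscr}
\newcommand{\msf}{\mathsf}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\vph}{\varphi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\T}{{\msf T}}
\DeclareMathOperator{\supp}{supp}
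\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Diver}{Div}

\title[A dual proof of the Gamma expansion]
{A Dual Proof of the Gamma Expansion for Metastable Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mc I_\eps$ be the level-two large deviation rate functional of the diffusion
\[
    \dd X_t^\eps=b(X_t^\eps)\dd t+\sqrt{2\eps}\,\sig(X_t^\eps)\dd B_t
\]
on $\bb R^d$, which may be nonreversible and may have degenerate noise. Under structural assumptions on $b$ and $\sig$, and given a complete metastable hierarchy, Kim and Seo obtained the full $\Gamma$-expansion
\[
    \mc I_\eps=\frac1\eps\mc J^{(-1)}+\mc J^{(0)}
    +\sum_{p=1}^{\mf q}\frac1{\theta_\eps^{(p)}}\mc J^{(p)}.
\]
We give a short proof of their theorem under the same assumptions. A minimax argument reduces every $\Gamma$-limsup inequality to a lower bound on the growth rate of a Feynman--Kac semigroup, so that no recovery measure has to be built by hand. The bound comes from a Perron--Frobenius vector at the metastable scales, from a mollified Hamilton--Jacobi inequality at the scale $\eps$, and from a polynomial barrier at the unit scale.
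\end{abstract}

\maketitle

\section{Introduction}

When the noise is weak, a diffusion settles near a stable equilibrium and leaves it only rarely. Its rare moves may involve several time scales. All of them are encoded in the large deviations of the occupation measure, and a $\Gamma$-expansion of the rate functional separates them. The purpose of this paper is to obtain such an expansion by working with the Legendre transform of the rate functional.

The processes in question solve
\begin{equation}\label{eq:sde}
    \dd X_t^\eps=b(X_t^\eps)\dd t+\sqrt{2\eps}\,\sig(X_t^\eps)\dd B_t
\end{equation}
on $\bb R^d$. For small fixed $\eps$, the empirical measure of $X^\eps$ obeys a large deviation principle as $t\to\infty$, with a convex rate functional $\mc I_\eps$. Kim and Seo \cite[Theorem~3.3]{KS} identified the $\Gamma$-limits of $\eps\mc I_\eps$, of $\mc I_\eps$, and of $\theta_\eps^{(p)}\mc I_\eps$ for each metastable time scale $\theta_\eps^{(p)}$, and showed that these limits form a full expansion. Their result is Theorem~\ref{thm:main} below.

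Earlier expansions are due to Di Ges\`u and Mariani \cite{DGM} and Landim, Lee and Mariani \cite{LLM} for reversible diffusions, to Landim \cite{Landim} for finite-state chains, and to Landim and Maura \cite{LM} for diffusions on the circle. Choi \cite{Choi} derived $\Gamma$-convergence at one metastable scale from the resolvent condition of \cite{LMS}. A joint long-time and small-noise limit at the process level is studied in \cite{BGL}. In \cite{KS}, most of the work goes into the $\Gamma$-limsup inequalities, for which recovery measures are constructed by a different method at each type of scale.

Our proof has four steps.

\emph{First, we replace recovery measures by a scalar inequality.} For $\theta>0$, let
\[
    \Lambda_\eps^\theta(f)=\sup_\nu\bigl\{\nu(f)-\theta\,\mc I_\eps(\nu)\bigr\}.
\]
By Varadhan's lemma, this is a Feynman--Kac growth rate, and it is bounded from below by any nonnegative subsolution. By the minimax theorem, lower bounds on $\Lambda_\eps^\theta(f)$ for $f\ge0$ yield recovery families. We therefore need neither the invariant measure, nor the Donsker--Varadhan formula and a core for it, nor the tilted dynamics and contact measures of \cite{KS}.

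\emph{Second, at a metastable scale we lift a Perron--Frobenius vector through the resolvent.} The lift is a subsolution. It does no harm if the vector has zero entries, so a reducible chain requires no decomposition into communication classes.

\emph{Third, at the scale $\eps$ we mollify the logarithm of a Feynman--Kac supersolution.} After a cutoff, this gives a test function for the supremum that defines $\mc J^{(-1)}$. The argument takes the place of the representation of $\mc J^{(-1)}$ by currents, the superposition principle, and the approximation of stationary currents in \cite{KS}.

\emph{Fourth, at the unit scale we perturb one solution of a Riccati equation in two opposite directions.} One sign gives the $\Gamma$-liminf. The other gives a compactly supported polynomial subsolution, and hence the $\Gamma$-limsup.

Several ingredients are borrowed. From \cite{KS} we take the verification of the large deviation principle, the connecting and closed controlled paths, the Riccati solution, and the ellipsoidal kernel, which is applied there to measures. The $\Gamma$-liminf arguments also follow \cite{KS}, with a shorter construction at the unit scale; the metastable one goes back to \cite{Choi,LLM}. We prove all of these facts here. The link between $\Gamma$-convergence and convex conjugates is classical \cite{Attouch}, as is the description of principal eigenvalues by test functions \cite{DV}. Koresski \cite{Koresski} studies the unit scale on the circle through the principal eigenvalue and its Legendre transform. For elliptic noise, the eigenvalue asymptotics at hyperbolic equilibria go back to Kifer \cite{Kifer}; see \cite{PRR,Raquepas} for related quadratic approximations. Mollifying subsolutions is a standard device for convex Hamilton--Jacobi equations, used for degenerate viscous equations in \cite{MT}.

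The price of the method is that the recovery families are not explicit. As in \cite{KS}, the metastable hierarchy is a hypothesis, and we add nothing to its verification in examples.

Sections~\ref{sec:model} and~\ref{sec:main} contain the assumptions and the statements. Section~\ref{sec:DV} sets up the duality. Sections~\ref{sec:meta}, \ref{sec:eps} and~\ref{sec:unit} treat the metastable scales, the scale $\eps$, and the unit scale. The finite-dimensional lemmas are proved in the appendices.

\section{Model and metastable hierarchy}\label{sec:model}

The setting is that of \cite[Section~2]{KS}.

\subsection{Low-temperature diffusions}

Let $\mc X=\bb R^d$ and $r\le d$. In \eqref{eq:sde}, $B$ is a standard Brownian motion in $\bb R^r$, and $b:\mc X\to\bb R^d$ and $\sig:\mc X\to\bb R^{d\times r}$ are smooth. With $a=\sig\sig^\T$, the generator and the Hamiltonian are
\[
    \mc L_\eps=b\cdot\nabla+\eps a:\nabla^2,
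    \qquad
    \ms H(x,\xi)=b(x)\cdot\xi+|\sig(x)^\T\xi|^2 .
\]
We abbreviate $\ms H[\vph](x)=\ms H(x,\nabla\vph(x))$ and $\nu(f)=\int f\dd\nu$, and write $B_b(\mc X)$ for the bounded Borel functions. For smooth $\vph$,
\begin{equation}\label{eq:log}
    \eps\,e^{-\vph/\eps}\mc L_\eps e^{\vph/\eps}
    =\ms H[\vph]+\eps a:\nabla^2\vph .
\end{equation}
Let $\mc C_0=\{b=0\}$. Let $\mc M_0$ consist of those $c\in\mc C_0$ for which $Db(c)$ is Hurwitz, that is, has only eigenvalues with negative real part.

\begin{assumption}[Algebraic structure]\label{ass:alg}
There are an $r$-dimensional subspace $\mf H$ of $\bb R^d$ and a matrix $\Omega\in\bb R^{d\times d}$ such that:
\begin{enumerate}
    \item $\ran\sig(x)=\mf H$ for all $x$;
    \item $b(x)-b(0)-\Omega x\in\mf H$ for all $x$;
    \item $\mf H+\Omega\mf H+\dots+\Omega^{d-1}\mf H=\bb R^d$.
\end{enumerate}
\end{assumption}

Item (3) says that the pair $(\Omega,\sig(x))$ is controllable for one, and hence every, $x$. By item (1), each $h\in\mf H$ equals $\sig(x)j$ for a unique $j\in\bb R^r$, which is linear in $h$ and smooth in $x$. Thus, for $x$ in a compact set,
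\begin{equation}\label{eq:range}
    |h\cdot\xi|\le C|h|\,|\sig(x)^\T\xi|,
    \qquad h\in\mf H,\ \xi\in\bb R^d .
\end{equation}

\begin{assumption}[Concentration]\label{ass:conc}
There is a smooth $V:\mc X\to[0,\infty)$ such that $V$ and $W=-\ms H[V]$ satisfy:
\begin{enumerate}
    \item $V$ and $W$ are inf-compact, that is, have compact sublevel sets;
    \item $a:\nabla^2V\le C(1+W)$ for some constant $C$;
    \item $W\ge0$ and $\{W=0\}=\mc C_0$.
\end{enumerate}
Moreover, for each $c\in\mc C_0$, the matrix $Db(c)$ has no eigenvalue on the imaginary axis.
\end{assumption}

The set $\mc C_0=\{W\le0\}$ is compact, and it is discrete by the inverse function theorem. Hence it is finite.

Since $\ms H(x,\cdot)$ is convex and vanishes at the origin,
\begin{equation}\label{eq:convex}
    \ms H(x,s\xi+t\xi')\le s\ms H(x,\xi)+t\ms H(x,\xi')
    \qquad\text{if }s,t\ge0\text{ and }s+t\le1 .
\end{equation}
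By a \emph{cutoff} we mean a smooth nonincreasing function $\chi:[0,\infty)\to[0,1]$ with compact support. For a cutoff $\chi$, put $V_\chi=-\int_V^\infty\chi(s)\dd s$. Then $\nabla V_\chi=\chi(V)\nabla V$, so
\begin{equation}\label{eq:Vchi}
    V_\chi\in C_c^\infty(\mc X),
    \qquad
    \ms H[V_\chi]\le-\chi(V)W\le0 .
\end{equation}

\subsection{The level-2 large deviation principle}

Let $\mc P(\mc X)$ be the space of Borel probability measures with the weak topology. For small $\eps$, the empirical measures $t^{-1}\int_0^t\delta_{X_s^\eps}\dd s$ satisfy a large deviation principle (LDP) in $\mc P(\mc X)$ with speed $t$; see Proposition~\ref{prop:LDP}. Its rate functional is denoted by $\mc I_\eps$. We write $\bb E_x^\eps$ for the expectation when $X_0^\eps=x$.

\subsection{Metastable hierarchy}

Fix bounded Borel neighborhoods $\mc E(m)$ of the points $m\in\mc M_0$, with pairwise disjoint closures. (The further conditions placed on these wells in \cite{KS} will not be needed.) For $\mc M\subset\mc M_0$, let $\mc E(\mc M)=\bigcup_{m\in\mc M}\mc E(m)$. A \emph{scale} is a family of positive numbers indexed by $\eps$, and $\alpha_\eps\prec\beta_\eps$ means that $\alpha_\eps/\beta_\eps\to0$ as $\eps\to0$.

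\begin{assumption}[Complete metastable hierarchy]\label{ass:hier}
There are an integer $\mf q\ge0$, scales $1=\theta_\eps^{(0)}\prec\theta_\eps^{(1)}\prec\dots\prec\theta_\eps^{(\mf q)}$, collections $\ms V^{(1)},\dots,\ms V^{(\mf q+1)}$ of disjoint subsets of $\mc M_0$, and nonzero Markov generators $\mf L^{(p)}$ on $\ms V^{(p)}$, $1\le p\le\mf q$, with the following properties.
\begin{enumerate}
    \item The collection $\ms V^{(1)}$ consists of the singletons of $\mc M_0$. The elements of $\ms V^{(p+1)}$ are the sets $\mc M_{\mf C}=\bigcup_{\mc M\in\mf C}\mc M$, where $\mf C$ runs over the closed communication classes of $\mf L^{(p)}$. The collection $\ms V^{(\mf q+1)}$ has exactly one element.
    \item For $1\le p\le\mf q$, $\lam>0$ and $k:\ms V^{(p)}\to\bb R$, define
    \begin{equation}\label{eq:resolvent}
        \widehat k=\sum_{\mc M\in\ms V^{(p)}}k(\mc M)\mathbf 1_{\mc E(\mc M)},
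        \qquad
        u_\eps(x)=\bb E_x^\eps\int_0^\infty e^{-\lam t}\,
        \widehat k\bigl(X^\eps_{\theta_\eps^{(p)}t}\bigr)\dd t .
    \end{equation}
    Then $u_\eps\to[(\lam-\mf L^{(p)})^{-1}k](\mc M)$ uniformly on $\mc E(\mc M)$ as $\eps\to0$, for each $\mc M\in\ms V^{(p)}$.
\end{enumerate}
\end{assumption}

Each state $\mc M$ carries a probability measure $\pi_{\mc M}$ on $\mc M$. These are defined recursively by
\begin{equation}\label{eq:pi}
    \pi_{\{m\}}=\delta_m,
    \qquad
    \pi_{\mc M_{\mf C}}=\sum_{\mc M\in\mf C}\omega_{\mf C}(\mc M)\pi_{\mc M},
\end{equation}
where $\omega_{\mf C}$ is the invariant law of $\mf L^{(p)}$ on $\mf C$. For $1\le p\le\mf q+1$ and $\omega\in\mc P(\ms V^{(p)})$, write
\[
    \pi_\omega=\sum_{\mc M\in\ms V^{(p)}}\omega(\mc M)\pi_{\mc M},
    \qquad
    \mc D^{(p)}=\{\pi_\omega:\omega\in\mc P(\ms V^{(p)})\}.
\]
We have $\pi_\omega(\mc E(\mc M))=\omega(\mc M)$, so $\pi_\omega$ determines $\omega$. The boundaries of the wells do not meet $\mc M_0$. Therefore
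\begin{equation}\label{eq:mass}
    \nu_\eps\rightharpoonup\pi_\omega
    \quad\Longrightarrow\quad
    \nu_\eps(\mc E(\mc M))\to\omega(\mc M)
    \text{ for all }\mc M\in\ms V^{(p)} .
\end{equation}

\section{Full \texorpdfstring{$\Gamma$}{Gamma}-expansion}\label{sec:main}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-convergence and full expansions}

Functionals $I_\eps:\mc P(\mc X)\to[0,\infty]$ \emph{$\Gamma$-converge} to $I$ if two inequalities hold at every $\nu$. The \emph{$\Gamma$-liminf} inequality asks that $\liminf I_\eps(\nu_\eps)\ge I(\nu)$ whenever $\nu_\eps\rightharpoonup\nu$. The \emph{$\Gamma$-limsup} inequality asks for a \emph{recovery family} $\nu_\eps\rightharpoonup\nu$ with $\limsup I_\eps(\nu_\eps)\le I(\nu)$; it has content only if $I(\nu)<\infty$. Unmarked limits are taken as $\eps\to0$.

\begin{definition}\label{def:full}
Scales $\theta_\eps^{(p)}$ and functionals $\mc J^{(p)}$, $-1\le p\le\mf q$, form a \emph{full $\Gamma$-expansion} of $\mc I_\eps$ if:
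\begin{enumerate}
    \item $\theta_\eps^{(p)}\prec\theta_\eps^{(p+1)}$ for $p<\mf q$;
    \item $\varrho_\eps\mc I_\eps$ $\Gamma$-converges to $0$ for every scale $\varrho_\eps\prec\theta_\eps^{(-1)}$;
    \item $\theta_\eps^{(p)}\mc I_\eps$ $\Gamma$-converges to $\mc J^{(p)}$ for every $p$;
    \item $\{\mc J^{(p)}=0\}=\{\mc J^{(p+1)}<\infty\}$ for $p<\mf q$;
    \item $\mc J^{(\mf q)}$ vanishes at exactly one measure.
\end{enumerate}
\end{definition}

\subsection{Scales and limiting functionals}

The scales are $\theta_\eps^{(-1)}=\eps$ and those of Assumption~\ref{ass:hier}. The first functional is
\begin{equation}\label{eq:Jminus}
    \mc J^{(-1)}(\nu)=\sup_{\vph\in C_c^\infty(\mc X)}-\nu(\ms H[\vph]).
\end{equation}
For $c\in\mc C_0$, let $\kappa_c$ be the sum of the positive real parts of the eigenvalues of $Db(c)$, counted with multiplicity. Set
\[
    \mc J^{(0)}(\nu)=\sum_{c\in\mc C_0}\kappa_c\,\nu(\{c\})
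    \quad\text{if }\nu\in\mc P(\mc C_0),
\]
and $\mc J^{(0)}=\infty$ off $\mc P(\mc C_0)$. For $1\le p\le\mf q$ and $\omega\in\mc P(\ms V^{(p)})$, set
\[
    \mc J^{(p)}(\pi_\omega)=\mf J^{(p)}(\omega)
    =\sup_{h:\ms V^{(p)}\to(0,\infty)}-\omega\bigl(\mf L^{(p)}h/h\bigr),
\]
and $\mc J^{(p)}=\infty$ off $\mc D^{(p)}$.

\begin{lemma}\label{lem:zero}
The zero set of $\mc J^{(-1)}$ is $\mc P(\mc C_0)$. For $0\le p\le\mf q$, the zero set of $\mc J^{(p)}$ is $\mc D^{(p+1)}$. For $1\le p\le\mf q$, $\mc J^{(p)}$ is finite exactly on $\mc D^{(p)}$.
\end{lemma}
\begin{proof}
Testing \eqref{eq:Jminus} with $V_\chi$ and letting $\chi\uparrow1$ gives $\mc J^{(-1)}(\nu)\ge\nu(W)$, which is positive unless $\nu\in\mc P(\mc C_0)$. Conversely, $\ms H[\vph]\ge0$ on $\mc C_0$ for every $\vph$, so $\mc J^{(-1)}=0$ on $\mc P(\mc C_0)$. Hyperbolicity shows that $\kappa_c=0$ if and only if $c\in\mc M_0$. This settles $p=0$, since $\mc D^{(1)}=\mc P(\mc M_0)$. For $p\ge1$, Lemma~\ref{lem:finite-zero} says that $\mf J^{(p)}$ is finite and vanishes exactly at the invariant laws. These are the convex combinations of the $\omega_{\mf C}$, and \eqref{eq:pi} finishes the proof.
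\end{proof}

\subsection{Main result}

\begin{theorem}[Kim and Seo]\label{thm:main}
Under Assumptions~\ref{ass:alg}, \ref{ass:conc} and~\ref{ass:hier}, the scales $\theta_\eps^{(p)}$ and the functionals $\mc J^{(p)}$, $-1\le p\le\mf q$, form a full $\Gamma$-expansion of $\mc I_\eps$.
\end{theorem}

We divide the proof into three propositions, proved in Sections~\ref{sec:eps}, \ref{sec:unit} and~\ref{sec:meta}, respectively. Assumptions~\ref{ass:alg} and~\ref{ass:conc} are in force from now on. Only the third proposition uses Assumption~\ref{ass:hier}.

\begin{proposition}\label{prop:eps}
\leavevmode
\begin{enumerate}
    \item The $\Gamma$-limit of $\eps\mc I_\eps$ exists and equals $\mc J^{(-1)}$.
    \item For $\varrho_\eps\prec\eps$, the $\Gamma$-limit of $\varrho_\eps\mc I_\eps$ exists and equals $0$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:unit}
The $\Gamma$-limit of $\mc I_\eps$ exists and equals $\mc J^{(0)}$.
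\end{proposition}

\begin{proposition}\label{prop:meta}
Let $1\le p\le\mf q$. If $\theta_\eps^{(p-1)}\mc I_\eps$ $\Gamma$-converges to $\mc J^{(p-1)}$, then $\theta_\eps^{(p)}\mc I_\eps$ $\Gamma$-converges to $\mc J^{(p)}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (1) of Definition~\ref{def:full} follows from Assumption~\ref{ass:hier}. The three propositions give (2) and, by induction on $p$, (3). Lemma~\ref{lem:zero} gives (4). It also gives (5), because $\mc D^{(\mf q+1)}$ is a single measure.
\end{proof}

\section{The Donsker--Varadhan framework}\label{sec:DV}

\subsection{Properties of the diffusion}

The existence of $\mc I_\eps$ rests on three published theorems. Below, $Y_0,\dots,Y_r$ are smooth vector fields.
\begin{enumerate}[label=(\alph*)]
    \item \emph{H\"ormander's theorem} \cite{Hormander}. Suppose that the $Y_i$ and their iterated brackets span $\bb R^n$ at every point of an open set, and that $k$ is smooth. Then every distributional solution of $(Y_0+\sum_{i\ge1}Y_i^2+k)v=0$ on that set is smooth.
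    \item \emph{The support theorem} \cite{SV}. Suppose that the $Y_i$ have compact support and that $\dot\gamma=Y_0(\gamma)+\sum_{i\ge1}j_iY_i(\gamma)$ on $[0,T]$, with smooth $j_i$. Then the solution of $\dd X=Y_0\dd t+\sum_{i\ge1}Y_i\circ\dd B^i$, $X_0=\gamma_0$, lies in any given uniform neighborhood of $\gamma$ with positive probability.
    \item \emph{Wu's criterion} \cite[Theorems~2.1 and~A.1, Corollary~2.2]{Wu}. Consider a non-explosive diffusion with generator $\mc L$. Suppose that its semigroup is strong Feller, that its transition probabilities charge every nonempty open set, and that $-\mc L\Psi/\Psi$ is inf-compact for some smooth $\Psi\ge1$. Then the empirical measures satisfy an LDP with speed $t$ and a convex good rate functional, uniformly over starting points in compact sets. The LDP holds in the $\tau$-topology, which is generated by the maps $\nu\mapsto\nu(f)$, $f\in B_b(\mc X)$.
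\end{enumerate}
By the closed graph theorem, $L^1_{\rm loc}$-convergence of solutions in (a) implies $C^\infty$-convergence on compact sets. In particular, a locally bounded pointwise limit of smooth solutions is a smooth solution.

\begin{proposition}\label{prop:LDP}
For all small $\eps$, the diffusion \eqref{eq:sde} does not explode, and the following hold.
\begin{enumerate}
    \item For $f\in C_c^\infty(\mc X)$ and $g\in B_b(\mc X)$, the function
    \[
        v(t,x)=\bb E_x^\eps\Bigl[g(X_t^\eps)\exp\int_0^tf(X_s^\eps)\dd s\Bigr]
    \]
    is smooth on $(0,\infty)\times\mc X$ and solves $\partial_tv=(\mc L_\eps+f)v$.
    \item The conclusion of \textup{(c)} holds for $X^\eps$. In particular, the LDP holds in the weak topology, with the same rate functional $\mc I_\eps$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $\Psi=e^{V/\eps}$, \eqref{eq:log} and Assumption~\ref{ass:conc} give $-\mc L_\eps\Psi/\Psi\ge(\eps^{-1}-C)W-C$. For small $\eps$, the left side is therefore inf-compact, and $\mc L_\eps\Psi\le C\Psi$. As $\Psi$ is inf-compact, there is no explosion.

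Let $\sig_i$ be the columns of $\sig$. Then $\mc L_\eps=Y_0+\eps\sum_i(\sig_i\cdot\nabla)^2$, where $Y_0=b-\eps\sum_iD\sig_i\,\sig_i$ is the Stratonovich drift. The field $Y_0(x)-b(0)-\Omega x$ takes values in $\mf H$. Put $\mf H_n=\mf H+\dots+\Omega^n\mf H$. If a field $Y$ takes values in $\mf H_n$, then
\[
    [Y_0,Y]=DY\,Y_0-DY_0\,Y\equiv-\Omega Y\pmod{\mf H_n}.
\]
By induction, the $n$-fold bracket of $Y_0$ with $\sig_i$ equals $(-\Omega)^n\sig_i$ modulo $\mf H_{n-1}$. The $\sig_i$ and these brackets thus span $\mf H_{d-1}=\bb R^d$ at every point, and (a) applies to $\mc L_\eps+f-\partial_t$.

Suppose that $g\in C_c^\infty(\mc X)$. Replace $b$ and $\sig$ by smooth compactly supported coefficients that agree with them on $\{|x|\le n\}$. The resulting functions $v_n$ are smooth and solve the equation in (1) for $|x|<n$, by Kolmogorov's backward equation. They are locally uniformly bounded, and non-explosion gives $v_n\to v$ pointwise. Hence (1) holds for such $g$. The class of $g$ for which (1) holds is closed under bounded pointwise limits, so it is all of $B_b(\mc X)$.

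Taking $f=0$ shows that the semigroup is strong Feller. By Lemma~\ref{lem:paths}, any two points are joined, in any given time, by a smooth path with $\dot\gamma-Y_0(\gamma)\in\mf H=\ran\sig(\gamma)$. Applying (b) to coefficients truncated away from this path shows that the transition probabilities charge every nonempty open set. Now (c) applies.
\end{proof}

\subsection{Growth rates and comparison}

For $\theta>0$ and $f\in B_b(\mc X)$, define
\[
    \Lambda_\eps^\theta(f)=\sup_{\nu\in\mc P(\mc X)}\bigl\{\nu(f)-\theta\,\mc I_\eps(\nu)\bigr\}.
\]
Varadhan's lemma \cite[Theorem~4.3.1]{DZ} states that, under an LDP with speed $t$ and good rate $I$, one has $t^{-1}\log\bb E\,e^{tF}\to\sup(F-I)$ for bounded continuous $F$. The map $\nu\mapsto\nu(f)$ is bounded and $\tau$-continuous, and the LDP holds along any bounded family of starting points. Hence
\begin{equation}\label{eq:FK}
    \Lambda_\eps^\theta(f)
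    =\lim_{t\to\infty}\frac\theta t\log\bb E_x^\eps
    \exp\Bigl(\frac1\theta\int_0^tf(X_s^\eps)\dd s\Bigr),
    \qquad\text{locally uniformly in }x .
\end{equation}
The map $\Lambda_\eps^\theta$ is $1$-Lipschitz for the supremum norm, and $\Lambda_\eps^\theta(f)\ge0$ if $f\ge0$.

We write $\ms L_\eps u=g$ if $u\in C_b(\mc X)$, $g\in B_b(\mc X)$, and $u(X_t^\eps)-\int_0^tg(X_s^\eps)\dd s$ is a martingale for every starting point. Two cases will occur. If $u$ is $C^2$ and constant outside a compact set, then $\ms L_\eps u=\mc L_\eps u$ by It\^o's formula. The function $u_\eps$ in \eqref{eq:resolvent} is continuous by the strong Feller property, and the Markov property gives
\begin{equation}\label{eq:res-eq}
    \theta_\eps^{(p)}\ms L_\eps u_\eps=\lam u_\eps-\widehat k .
\end{equation}

\begin{lemma}[Comparison]\label{lem:comparison}
Suppose that $\ms L_\eps u=g$.
\begin{enumerate}
    \item If $\inf u>0$, then $\mc I_\eps(\nu)\ge-\nu(g/u)$ for all $\nu\in\mc P(\mc X)$.
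    \item Let $f\in B_b(\mc X)$, $\theta>0$ and $\lam\in\bb R$. If $u\ge0$, $u\not\equiv0$ and $\theta g+fu\ge\lam u$, then $\Lambda_\eps^\theta(f)\ge\lam$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $k\in B_b(\mc X)$ and $A_t=\int_0^tk(X_s^\eps)\dd s$, integration by parts gives
\[
    \bb E_x^\eps\bigl[e^{A_t}u(X_t^\eps)\bigr]
    =u(x)+\bb E_x^\eps\int_0^te^{A_s}(g+ku)(X_s^\eps)\dd s .
\]
For (1), take $k=-g/u$. Then $\bb E_x^\eps e^{A_t}\le u(x)/\inf u$, so $\Lambda_\eps^1(k)\le0$ by \eqref{eq:FK}. This is the claim. For (2), take $k=(f-\lam)/\theta$ and a point $x$ with $u(x)>0$. Then $\bb E_x^\eps e^{A_t}\ge u(x)/\sup u$, and \eqref{eq:FK} applies again.
\end{proof}

With $u=e^{\vph/\eps}$, part (1) and \eqref{eq:log} give
\begin{equation}\label{eq:test}
    \eps\mc I_\eps(\nu)\ge-\nu(\ms H[\vph])-\eps\,\nu(a:\nabla^2\vph),
    \qquad\vph\in C_c^\infty(\mc X).
\end{equation}

\subsection{Recovery families by duality}

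We use Fan's minimax theorem \cite[Theorem~2]{Fan} in the following form. Let $D$ be a nonempty convex set and $Q$ a compact cube in $\bb R^n$. If $\Phi:D\times Q\to\bb R$ is convex in the first variable and affine in the second, then $\inf_D\max_Q\Phi=\max_Q\inf_D\Phi$.

\begin{lemma}\label{lem:dual}
Let $\theta_\eps$ be a scale, $\nu\in\mc P(\mc X)$ and $0\le\ell<\infty$. Let $(f_i)$ be a finite or countable family of nonnegative functions in $B_b(\mc X)$. Suppose that
\begin{equation}\label{eq:dual}
    \liminf\Lambda_\eps^{\theta_\eps}(f)\ge\nu(f)-\ell
\end{equation}
for every finite combination $f$ of the $f_i$ with nonnegative coefficients. Then there are $\nu_\eps\in\mc P(\mc X)$ such that
\[
    \limsup\theta_\eps\mc I_\eps(\nu_\eps)\le\ell,
    \qquad
    \liminf\nu_\eps(f_i)\ge\nu(f_i)\quad\text{for all }i .
\]
\end{lemma}
\begin{proof}
Adding zero functions if necessary, we index the family by $i\ge1$. Fix $n$. For $s\in Q=[0,n]^n$, put $f^s=\sum_{i\le n}s_if_i$. The minimax theorem, applied to $\theta_\eps\mc I_\eps(\mu)+\nu(f^s)-\mu(f^s)$ on $\{\mc I_\eps<\infty\}\times Q$, gives
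\[
    \inf_\mu\Bigl\{\theta_\eps\mc I_\eps(\mu)
    +n\sum_{i\le n}\bigl(\nu(f_i)-\mu(f_i)\bigr)_+\Bigr\}
    =\max_{s\in Q}\bigl\{\nu(f^s)-\Lambda_\eps^{\theta_\eps}(f^s)\bigr\}.
\]
The function maximized on the right is Lipschitz in $s$, uniformly in $\eps$. By \eqref{eq:dual} and the compactness of $Q$, both sides are less than $\ell+1/n$ for all $\eps\le\eps_n$, where we may take $\eps_n$ strictly decreasing to $0$. For $\eps_{n+1}<\eps\le\eps_n$, let $\nu_\eps$ be a measure at which the expression in braces on the left is less than $\ell+1/n$. All its terms are nonnegative, so both conclusions follow.
\end{proof}

\begin{corollary}\label{cor:dual}
If \eqref{eq:dual} holds for every nonnegative $f\in C_c^\infty(\mc X)$, then there are $\nu_\eps\rightharpoonup\nu$ with $\limsup\theta_\eps\mc I_\eps(\nu_\eps)\le\ell$.
\end{corollary}
\begin{proof}
Choose the $f_i$ uniformly dense among the nonnegative functions in $C_c^\infty(\mc X)$. Then $\liminf\nu_\eps(f)\ge\nu(f)$ for all such functions $f$. Hence $\liminf\nu_\eps(O)\ge\nu(O)$ for every open set $O$, which is weak convergence.
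\end{proof}

\section{Resolvent convergence and metastable scales}\label{sec:meta}

This section proves Proposition~\ref{prop:meta}. We fix $p$ and drop it from $\theta_\eps^{(p)}$, $\ms V^{(p)}$, $\mf L^{(p)}$ and $\mf J^{(p)}$. The hypothesis on the preceding scale is used only through the following consequence of Lemma~\ref{lem:zero}. Along any sequence $\eps\to0$,
\begin{equation}\label{eq:previous}
    \nu_\eps\rightharpoonup\nu
    \ \text{ and }\
    \limsup\theta_\eps\mc I_\eps(\nu_\eps)<\infty
    \quad\Longrightarrow\quad
    \nu\in\mc D^{(p)} .
\end{equation}
Indeed, $\theta_\eps^{(p-1)}\mc I_\eps(\nu_\eps)\to0$ in this situation, so $\mc J^{(p-1)}(\nu)=0$.

\subsection{The \texorpdfstring{$\Gamma$}{Gamma}-liminf}

\begin{proof}[Proof of Proposition~\ref{prop:meta}: $\Gamma$-liminf]
Let $\nu_\eps\rightharpoonup\nu$. By \eqref{eq:previous}, we may assume that $\nu=\pi_\omega$ with $\omega\in\mc P(\ms V)$. Given $h>0$ on $\ms V$, take $\lam>0$ so large that $k=(\lam-\mf L)h\ge0$, and define $u_\eps\ge0$ by \eqref{eq:resolvent}. Lemma~\ref{lem:comparison}(1), applied to $u_\eps+\eps$, and \eqref{eq:res-eq} give
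\[
    \theta_\eps\mc I_\eps(\nu_\eps)
    \ge\nu_\eps\Bigl(\frac{\widehat k-\lam u_\eps}{u_\eps+\eps}\Bigr)
    \ge\nu_\eps\Bigl(\frac{\widehat k}{u_\eps+\eps}\Bigr)-\lam .
\]
Since $u_\eps\to h(\mc M)$ uniformly on $\mc E(\mc M)$, \eqref{eq:mass} shows that the right side tends to $\omega(k/h)-\lam=-\omega(\mf Lh/h)$. It remains to take the supremum over $h$.
\end{proof}

\subsection{The \texorpdfstring{$\Gamma$}{Gamma}-limsup}

\begin{lemma}\label{lem:meta}
For $g:\ms V\to[0,\infty)$ and $\omega\in\mc P(\ms V)$,
\[
    \liminf\Lambda_\eps^{\theta_\eps}(\widehat g)\ge\omega(g)-\mf J(\omega).
\]
\end{lemma}
\begin{proof}
Lemma~\ref{lem:perron} provides $\lam\ge\omega(g)-\mf J(\omega)$ and a nonzero $h\ge0$ with $(\mf L+g)h=\lam h$. Since $\Lambda_\eps^{\theta_\eps}(\widehat g)\ge0$, we may assume that $\lam>0$. Define $u_\eps$ by \eqref{eq:resolvent} with $k=gh=(\lam-\mf L)h$. Then $u_\eps\ge0$, and $u_\eps\to h(\mc M)$ uniformly on $\mc E(\mc M)$.

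Fix $s>1$. For small $\eps$ we have $\widehat h\le su_\eps$ on all of $\mc X$: on the wells where $h>0$ this follows from the convergence, and elsewhere $\widehat h=0$. Thus $u_\eps\not\equiv0$, and by \eqref{eq:res-eq},
\[
    \theta_\eps\ms L_\eps u_\eps+s\widehat g\,u_\eps
    =\lam u_\eps+\widehat g\,(su_\eps-\widehat h)\ge\lam u_\eps .
\]
Lemma~\ref{lem:comparison}(2) gives $\Lambda_\eps^{\theta_\eps}(s\widehat g)\ge\lam$, whence $\Lambda_\eps^{\theta_\eps}(\widehat g)\ge\lam-(s-1)\max g$. Let $\eps\to0$ and then $s\downarrow1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:meta}: $\Gamma$-limsup]
Let $\nu=\pi_\omega$, so that $\nu(\widehat g)=\omega(g)$. By Lemma~\ref{lem:meta}, Lemma~\ref{lem:dual} applies to the indicators of the sets $\mc E(\mc M)$, with $\ell=\mf J(\omega)$. It gives $\nu_\eps$ with
\[
    \limsup\theta_\eps\mc I_\eps(\nu_\eps)\le\mf J(\omega),
    \qquad
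    \liminf\nu_\eps(\mc E(\mc M))\ge\omega(\mc M)\quad(\mc M\in\ms V).
\]
The weights $\omega(\mc M)$ add up to one, so $\nu_\eps(\mc E(\mc M))\to\omega(\mc M)$. The wells are bounded, so $(\nu_\eps)$ is tight along every sequence $\eps\to0$. By \eqref{eq:previous}, each limit point has the form $\pi_{\omega'}$, and \eqref{eq:mass} forces $\omega'=\omega$. Hence $\nu_\eps\rightharpoonup\nu$.
\end{proof}

\section{The scale \texorpdfstring{$\eps$}{epsilon}}\label{sec:eps}

Here we prove Proposition~\ref{prop:eps}. The idea is that an upper bound on $\Lambda_\eps^\eps(f)$ produces a solution of a viscous Hamilton--Jacobi inequality. We remove the viscosity by mollification and then make the support compact.

A \emph{controlled path} is a continuous, piecewise smooth $\gamma:[0,T]\to\mc X$ with $\dot\gamma=b(\gamma)+\sig(\gamma)j$ for a bounded control $j$. Since $j\cdot\sig^\T\xi\le|\sig^\T\xi|^2+|j|^2/4$, every smooth $w$ satisfies
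\begin{equation}\label{eq:along}
    w(\gamma_T)-w(\gamma_0)
    \le\int_0^T\Bigl(\ms H[w](\gamma_t)+\frac14|j_t|^2\Bigr)\dd t .
\end{equation}

\subsection{Hamilton--Jacobi inequalities}

In the next two lemmas, $f\in C_c^\infty(\mc X)$ is nonnegative and
\[
    \lam>\liminf\Lambda_\eps^\eps(f).
\]
In particular, $\lam>0$.

\begin{lemma}\label{lem:local}
For every compact $K\subset\mc X$, there is $w\in C^\infty(\mc X)$ with $\ms H[w]+f\le\lam$ on $K$.
\end{lemma}
\begin{proof}
Choose $\lam'<\lam$ and a sequence $\eps\to0$ along which $\Lambda_\eps^\eps(f)<\lam'$. Let $K'$ be the closed $1$-neighborhood of $K$, and set
\[
    v(t,x)=\bb E_x^\eps\exp\Bigl(\frac1\eps\int_0^t\bigl(f(X_s^\eps)-\lam'\bigr)\dd s\Bigr).
\]
Then $v(1,\cdot)\ge e^{-\lam'/\eps}$, while \eqref{eq:FK} shows that $v(t,\cdot)\to0$ uniformly on $K'$ as $t\to\infty$. By Proposition~\ref{prop:LDP}(1), the positive function $u=\int_1^Tv(t,\cdot)\dd t$ is smooth, and for $T=T(\eps)$ large enough,
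\[
    \mc L_\eps u+\eps^{-1}(f-\lam')u=v(T,\cdot)-v(1,\cdot)\le0
    \qquad\text{on }K'.
\]
By \eqref{eq:log}, $\phi=\eps\log u$ satisfies
\begin{equation}\label{eq:viscous}
    \ms H[\phi]+\eps a:\nabla^2\phi+f\le\lam'
    \qquad\text{on }K'.
\end{equation}

Take $\msf J$ and $\zeta$ from Lemma~\ref{lem:kernel}, put $\delta=\sqrt\eps$, and define
\[
    \bar\phi(x)=\int\phi(x+\delta z)\zeta(z)^2\dd z .
\]
Fix $x\in K$. Write $\langle\,\cdot\,\rangle$ for the average over $z$ with density $\zeta^2$, and let
\[
    y=x+\delta z\in K',
    \qquad
    \xi=\nabla\phi(y),
    \qquad
    N=\bigl\langle|\sig(y)^\T\xi|^2\bigr\rangle^{1/2}.
\]
Thus $\nabla\bar\phi(x)=\langle\xi\rangle$. We estimate three terms, with constants $C$ that do not depend on $\eps$, $\phi$ or $x$.

\emph{Drift.} Since $\diver(\zeta^2\msf Jz)=0$ and $\delta\xi$ is a gradient in $z$, we have $\langle\msf Jz\cdot\xi\rangle=0$. The vector $b(x)+\delta\msf Jz-b(y)$ lies in $\mf H$ and has length at most $C\delta$. By \eqref{eq:range},
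\[
    b(x)\cdot\nabla\bar\phi(x)
    =\bigl\langle(b(x)+\delta\msf Jz)\cdot\xi\bigr\rangle
    \le\langle b(y)\cdot\xi\rangle+C\delta N .
\]

\emph{Quadratic term.} The columns of $\sig(x)-\sig(y)$ also lie in $\mf H$ and have length at most $C\delta$. Hence
\[
    |\sig(x)^\T\nabla\bar\phi(x)|\le(1+C\delta)N .
\]

\emph{Viscous term.} Let $\Diver a=\sum_i\partial_ia_i$, where the $a_i$ are the columns of $a$; this field takes values in $\mf H$. Integration by parts in $z$ gives
\[
    \bigl\langle a(y):\nabla^2\phi(y)\bigr\rangle
    =-\bigl\langle\Diver a(y)\cdot\xi\bigr\rangle
    -\frac2\delta\int\zeta\,\bigl(a(y)\nabla\zeta\bigr)\cdot\xi\dd z .
\]
By \eqref{eq:range} and the Cauchy--Schwarz inequality, the right side is at most $CN/\delta$ in absolute value. After multiplication by $\eps=\delta^2$, the bound is $C\delta N$.

Now average \eqref{eq:viscous} over $y$. The drift and viscous estimates, with $|f(y)-f(x)|\le C\delta$, give
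\[
    b(x)\cdot\nabla\bar\phi(x)+N^2\le\lam'-f(x)+C\delta(1+N).
\]
Using $N\le1+N^2$ and the quadratic estimate, we obtain, for small $\eps$ and a larger $C$,
\[
    b\cdot\nabla\bar\phi+(1-C\delta)|\sig^\T\nabla\bar\phi|^2\le\lam'-f+C\delta
    \qquad\text{on }K.
\]
Therefore $w=(1-C\delta)\bar\phi$ satisfies $\ms H[w]\le(1-C\delta)(\lam'-f+C\delta)$ on $K$. This is at most $\lam-f$ once $\eps$ is small enough.
\end{proof}

\begin{lemma}\label{lem:global}
For every $\eta\in(0,1)$, there is $\vph\in C_c^\infty(\mc X)$ with $\ms H[\vph]+(1-\eta)f\le\lam$ on $\mc X$.
\end{lemma}
\begin{proof}
Let $S$ be a closed ball containing $\supp f$. By Lemma~\ref{lem:paths}, any two points of $S$ are joined in time one by a controlled path, and these paths lie in one compact set $K_0$ and have uniformly bounded controls. By \eqref{eq:along}, there is $A<\infty$ such that every smooth $w$ with $\ms H[w]\le\lam$ on $K_0$ has oscillation at most $A$ on $S$.

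Choose a cutoff $\chi$ with $\chi=1$ on $V(S)$ and $|\chi'|\le\eta/(A+2)$. Take $w$ from Lemma~\ref{lem:local} for the compact set $K=K_0\cup\supp\chi(V)$. After adding a constant, $0\le w\le A$ on $S$. Choose a smooth $\beta:\bb R\to[-A-2,0]$ with $0\le\beta'\le1$ and with $\beta'=1$ on $[0,A]$. Set
\[
    \vph=(1-\eta)\chi(V)\beta(w)\in C_c^\infty(\mc X).
\]
Then $\nabla\vph=s\nabla w+t\nabla V$, where
\[
    s=(1-\eta)\chi(V)\beta'(w)\in[0,1-\eta],
    \qquad
    t=(1-\eta)\chi'(V)\beta(w)\in[0,\eta].
\]
Moreover, $s=0$ outside $K$, and $s=1-\eta$ on $\supp f$. By \eqref{eq:convex},
\[
    \ms H[\vph]\le s(\lam-f)-tW\le\lam-(1-\eta)f
    \qquad\text{on }\mc X.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{$\Gamma$}{Gamma}-convergence at scale \texorpdfstring{$\eps$}{epsilon}}

\begin{proof}[Proof of Proposition~\ref{prop:eps}\textup{(1)}]
If $\nu_\eps\rightharpoonup\nu$, then \eqref{eq:test} gives $\liminf\eps\mc I_\eps(\nu_\eps)\ge-\nu(\ms H[\vph])$ for every $\vph\in C_c^\infty(\mc X)$. This is the $\Gamma$-liminf inequality.

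Testing \eqref{eq:Jminus} with the function of Lemma~\ref{lem:global} gives $\mc J^{(-1)}(\nu)\ge(1-\eta)\nu(f)-\lam$. Letting $\eta\downarrow0$ and $\lam\downarrow\liminf\Lambda_\eps^\eps(f)$, we get
\begin{equation}\label{eq:eps-bound}
    \liminf\Lambda_\eps^\eps(f)\ge\nu(f)-\mc J^{(-1)}(\nu)
\end{equation}
for all $\nu\in\mc P(\mc X)$ and all nonnegative $f\in C_c^\infty(\mc X)$. Corollary~\ref{cor:dual} turns this into the $\Gamma$-limsup inequality.
\end{proof}

\subsection{Smaller scales}

\begin{proof}[Proof of Proposition~\ref{prop:eps}\textup{(2)}]
The $\Gamma$-liminf inequality is trivial. By Corollary~\ref{cor:dual} with $\ell=0$, it suffices to show that $\liminf\Lambda_\eps^{\varrho_\eps}(f)\ge f(x)$ for every nonnegative $f\in C_c^\infty(\mc X)$ and every $x$.

For $M>0$ and small $\eps$, we have $\varrho_\eps\le\eps/M$, and so $\Lambda_\eps^{\varrho_\eps}(f)\ge M^{-1}\Lambda_\eps^\eps(Mf)$. Applying \eqref{eq:eps-bound} and letting $M\to\infty$ gives
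\[
    \liminf\Lambda_\eps^{\varrho_\eps}(f)\ge\mu(f)
    \qquad\text{whenever }\mc J^{(-1)}(\mu)<\infty .
\]
Follow the flow of $b$ from $x$ for a short time $\tau$, and return to $x$ in time $\tau^2$ by Lemma~\ref{lem:paths}. Let $\mu_\tau$ be the normalized occupation measure of this closed controlled path, and $T=\tau+\tau^2$ its duration. By \eqref{eq:along}, $\mc J^{(-1)}(\mu_\tau)\le(4T)^{-1}\int_0^T|j|^2\dd t<\infty$. Since $\mu_\tau(f)\to f(x)$ as $\tau\downarrow0$, the proof is complete.
\end{proof}

\section{The unit scale}\label{sec:unit}

It remains to prove Proposition~\ref{prop:unit}. Fix $\eta\in(0,1)$. For $c\in\mc C_0$, take the matrices $\msf P_c^\pm$ of Lemma~\ref{lem:riccati}, and set
\[
    q_c^\pm(x)=-\tfrac12\,y\cdot\msf P_c^\pm y,
    \qquad y=x-c .
\]
Taylor expansion gives $\ms H[q_c^\pm](x)=\frac12\,y\cdot\mc R_c(\msf P_c^\pm)y+O(|y|^3)$, where $\mc R_c$ is the Riccati map \eqref{eq:R}. Hence there are $\alpha,\rho>0$ such that the balls $\{|x-c|\le2\rho\}$ are disjoint and, on the ball around $c$,
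\begin{equation}\label{eq:strict}
    \ms H[q_c^+]\ge\alpha|y|^2,
    \qquad
    \ms H[q_c^-]\le-\alpha|y|^2 .
\end{equation}
Lemma~\ref{lem:riccati} also gives $\msf P_c^+>0$ and $|a(c):\msf P_c^\pm-\kappa_c|<\eta$.

\subsection{The \texorpdfstring{$\Gamma$}{Gamma}-liminf}

\begin{proof}[Proof of Proposition~\ref{prop:unit}: $\Gamma$-liminf]
Let $\nu_\eps\rightharpoonup\nu$. If $\nu\notin\mc P(\mc C_0)$, then $\liminf\eps\mc I_\eps(\nu_\eps)\ge\mc J^{(-1)}(\nu)>0$, and $\mc I_\eps(\nu_\eps)\to\infty$. So let $\nu\in\mc P(\mc C_0)$. We extend the functions $q_c^-$ to a test function $\vph$ with $\ms H[\vph]\le0$, changing their Hessians at the equilibria only slightly.

For $s>0$ and $0<\tau<1$, put $\psi_s=(1+|y|^2/s^2)^{-\tau}$. Then $0<\psi_s\le1$ and $|y||\nabla\psi_s|\le2\tau\psi_s$. Therefore $\nabla(\psi_sq_c^-)=\psi_s(\nabla q_c^-+e)$ with $|e|\le C\tau|y|$. Both $b$ and $\nabla q_c^-$ are $O(|y|)$, so \eqref{eq:convex} and \eqref{eq:strict} give
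\[
    \ms H[\psi_sq_c^-]\le\psi_s\ms H(x,\nabla q_c^-+e)
    \le\psi_s(-\alpha+C\tau)|y|^2
    \qquad\text{for }|y|\le2\rho,
\]
with $C$ independent of $s$ and $\tau$. Fix $\tau$ so small that the right side is nonpositive for all $c$.

Multiply $\psi_sq_c^-$ by a fixed smooth function that equals one on $\{|y|\le\rho\}$ and is supported in $\{|y|<2\rho\}$. Let $F_s$ be the sum of these products over $c\in\mc C_0$, and let $U$ be the union of the annuli $\{\rho\le|x-c|\le2\rho\}$. Outside $U$ we have $\ms H[F_s]\le0$. On $U$, the function $F_s$ tends to zero in $C^1$ as $s\downarrow0$, while $W$ has a positive minimum. Choose a cutoff $\chi$ with $\chi(V)=1$ on all the balls, and set
\[
    \vph=(1-\eta)F_s+\eta V_\chi .
\]
By \eqref{eq:convex} and \eqref{eq:Vchi}, $\ms H[\vph]\le(1-\eta)\ms H[F_s]-\eta\chi(V)W\le0$ on $\mc X$ if $s$ is small enough. Since $\nabla^2F_s(c)=-\msf P_c^-$, \eqref{eq:test} now yields
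\[
    \liminf\mc I_\eps(\nu_\eps)\ge-\nu(a:\nabla^2\vph)
    \ge\sum_{c\in\mc C_0}\nu(\{c\})
    \bigl[(1-\eta)(\kappa_c-\eta)-\eta\,a(c):\nabla^2V(c)\bigr].
\]
The right side tends to $\mc J^{(0)}(\nu)$ as $\eta\downarrow0$.
\end{proof}

\subsection{The \texorpdfstring{$\Gamma$}{Gamma}-limsup}

\begin{proof}[Proof of Proposition~\ref{prop:unit}: $\Gamma$-limsup]
We claim that
\begin{equation}\label{eq:unit-bound}
    \liminf\Lambda_\eps^1(f)\ge f(c)-\kappa_c,
    \qquad f\in C_c^\infty(\mc X),\ c\in\mc C_0 .
\end{equation}
Averaging over $c$ with respect to $\nu\in\mc P(\mc C_0)$ gives \eqref{eq:dual} with $\theta_\eps=1$ and $\ell=\mc J^{(0)}(\nu)$. Corollary~\ref{cor:dual} then supplies the recovery family.

To prove the claim, write $q=q_c^+\le0$ and $\kappa=\kappa_c+\eta$. Both $q$ and $|\sig^\T\nabla q|^2$ are $O(|y|^2)$. By \eqref{eq:strict}, we can fix an integer $k\ge3$ such that
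\[
    \ms H[q]-\frac1k|\sig^\T\nabla q|^2\ge-\frac\kappa k\,q
    \qquad\text{for }|y|\le2\rho .
\]
Define
\[
    m=1+\frac q{k\eps},
    \qquad
    u=(m_+)^k .
\]
As $\msf P_c^+>0$, the function $u$ belongs to $C_c^2(\mc X)$, and its support shrinks to $\{c\}$ as $\eps\to0$. For small $\eps$, we thus have $|y|\le2\rho$ and $a:\msf P_c^+\le\kappa$ on $\supp u$. At points where $m>0$, we use $m\le1$ to get
\begin{align*}
    \mc L_\eps u
    &=m^{k-1}\Bigl[\frac1\eps\Bigl(b\cdot\nabla q
    +\frac{k-1}{km}|\sig^\T\nabla q|^2\Bigr)-a:\msf P_c^+\Bigr]\\
    &\ge m^{k-1}\Bigl[-\frac{\kappa q}{k\eps}-\kappa\Bigr]
    =-\kappa u .
\end{align*}
At all other points, $\mc L_\eps u=u=0$. Lemma~\ref{lem:comparison}(2) gives $\Lambda_\eps^1(f)\ge\min_{\supp u}f-\kappa$. Letting $\eps\to0$ and then $\eta\downarrow0$ proves \eqref{eq:unit-bound}.
\end{proof}

\appendix

\section{Finite-state Donsker--Varadhan functionals}

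Let $\mf L$ be a Markov generator on a finite set $\ms V$, not necessarily irreducible, and let $\mf J(\omega)=\sup_{h>0}-\omega(\mf Lh/h)$.

\begin{lemma}\label{lem:finite-zero}
The functional $\mf J$ is finite and nonnegative. It vanishes exactly at the invariant laws of $\mf L$.
\end{lemma}
\begin{proof}
The function $-\mf Lh/h$ is at most the total jump rate, and it vanishes for $h=1$. If $\mf J(\omega)=0$, then $h=1$ is a maximizer, and differentiating at this point gives $\omega(\mf Lg)=0$ for all $g$. Conversely, $z-1\ge\log z$ implies $\mf Lh/h\ge\mf L\log h$, so $\mf J(\omega)\le0$ for invariant $\omega$.
\end{proof}

\begin{lemma}\label{lem:perron}
For every $g:\ms V\to\bb R$, there are $\lam\in\bb R$ and a nonzero $h\ge0$ such that $(\mf L+g)h=\lam h$ and $\lam\ge\omega(g)-\mf J(\omega)$ for all $\omega\in\mc P(\ms V)$.
\end{lemma}
\begin{proof}
The spectral radius of any matrix with nonnegative entries is an eigenvalue with a nonnegative eigenvector \cite[Theorem~8.3.1]{HJ}. Apply this to $\mf L+g+C$ with $C$ large. It follows that the largest real part $\lam$ of an eigenvalue of $\mf L+g$ is itself an eigenvalue, with an eigenvector $h\ge0$. For $\lam'>\lam$, the vector $h'=\int_0^\infty e^{t(\mf L+g-\lam')}\mathbf 1\dd t$ is strictly positive and solves $(\lam'-\mf L-g)h'=\mathbf 1$. Hence $-\mf Lh'/h'\ge g-\lam'$, and so $\mf J(\omega)\ge\omega(g)-\lam'$. Let $\lam'\downarrow\lam$.
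\end{proof}

\section{Control theory}

We use two theorems on a controllable pair $(\msf M,\msf G)$ of real matrices \cite[Theorems~3, 5 and~13]{Sontag}. The Gramian $\int_0^Te^{t\msf M}\msf G\msf G^\T e^{t\msf M^\T}\dd t$ is positive definite for every $T>0$. Also, every monic real polynomial whose degree is the order of $\msf M$ is the characteristic polynomial of $\msf M+\msf G\msf F$ for some real $\msf F$ (pole shifting).

\begin{lemma}\label{lem:paths}
Let $T>0$. For all $x,x'\in\mc X$, there are $\gamma:[0,T]\to\mc X$ and $j:[0,T]\to\bb R^r$, jointly smooth in $(x,x',t)$, such that $\dot\gamma=b(\gamma)+\sig(\gamma)j$, $\gamma_0=x$ and $\gamma_T=x'$.
\end{lemma}
\begin{proof}
For $\xi\in\bb R^d$, solve $\dot\gamma=b(0)+\Omega\gamma+a(0)e^{(T-t)\Omega^\T}\xi$ with $\gamma_0=x$. The endpoint $\gamma_T$ is affine in $(x,\xi)$, and the coefficient of $\xi$ is the Gramian of $(\Omega,\sig(0))$. Hence $\gamma_T=x'$ for a unique $\xi$, which is affine in $(x,x')$. Since $\dot\gamma-b(\gamma)\in\mf H$, this vector equals $\sig(\gamma)j$ for a smooth $j$.
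\end{proof}

\begin{lemma}\label{lem:kernel}
There are a matrix $\msf J$ with $\ran(\msf J-\Omega)\subset\mf H$ and a smooth function $\zeta$, supported in the unit ball, such that $\int\zeta^2\dd z=1$ and $\diver(\zeta^2\msf Jz)=0$.
\end{lemma}
\begin{proof}
By pole shifting, some $\msf J=\Omega+\sig(0)\msf F$ has $d$ distinct eigenvalues on the imaginary axis. Such a matrix is similar over $\bb R$ to a skew-symmetric one. Thus $\tr\msf J=0$, and $e^{t\msf J}$ preserves a positive definite quadratic form. Take for $\zeta$ a normalized smooth function of this form with small support.
\end{proof}

For $c\in\mc C_0$ and a symmetric matrix $\msf P$, define
\begin{equation}\label{eq:R}
    \mc R_c(\msf P)=2\msf Pa(c)\msf P-Db(c)^\T\msf P-\msf P\,Db(c).
\end{equation}

\begin{lemma}\label{lem:riccati}
For $c\in\mc C_0$ and $\eta>0$, there are symmetric matrices $\msf P_c^\pm$ such that
\[
    \mc R_c(\msf P_c^-)<0<\mc R_c(\msf P_c^+),
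    \qquad
    \msf P_c^+>0,
    \qquad
    |a(c):\msf P_c^\pm-\kappa_c|<\eta .
\]
\end{lemma}
\begin{proof}
Write $\msf B=Db(c)$ and $a=a(c)$. Since $\ran(\msf B-\Omega)\subset\mf H$, induction on $n$ gives $\sum_{i\le n}\msf B^i\mf H=\sum_{i\le n}\Omega^i\mf H$. Hence $(\msf B,\sig(c))$ is controllable. The statement is invariant under linear changes of coordinates. We may therefore assume that $\msf B=\diag(\msf B_s,\msf B_u)$, where $\msf B_s$ and $-\msf B_u$ are Hurwitz and either block may be absent.

Let $\sig_u$ consist of the rows of $\sig(c)$ in the second block, and put $a_u=\sig_u\sig_u^\T$. The pair $(-\msf B_u,\sig_u)$ is controllable, so
\[
    \msf Q=2\int_0^\infty e^{-t\msf B_u}a_ue^{-t\msf B_u^\T}\dd t>0,
    \qquad
    \msf B_u\msf Q+\msf Q\msf B_u^\T=2a_u .
\]
For $\msf P=\diag(0,\msf Q^{-1})\ge0$, this identity gives $\mc R_c(\msf P)=0$ and $a:\msf P=\tr\msf B_u=\kappa_c$. It also shows that $\msf A=\msf B-2a\msf P$ is block triangular with diagonal blocks $\msf B_s$ and $-\msf Q\msf B_u^\T\msf Q^{-1}$, and is therefore Hurwitz.

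The matrix $\msf S=\int_0^\infty e^{t\msf A^\T}e^{t\msf A}\dd t>0$ solves $\msf A^\T\msf S+\msf S\msf A=-\msf{Id}$. Consequently,
\[
    \mc R_c(\msf P+t\msf S)
    =-t(\msf A^\T\msf S+\msf S\msf A)+2t^2\msf Sa\msf S
    =t\,\msf{Id}+O(t^2).
\]
The matrices $\msf P_c^\pm=\msf P\pm t\msf S$ have the required properties for small $t>0$.
\end{proof}

\end{document}
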